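# Systems of ergodic BSDEs via a contraction argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the existence and uniqueness theorem of Hu, Liang and Tang for systems of ergodic BSDEs with quadratic drivers, under the same assumptions and with the same constants. The solution is the fixed point of a contraction defined by a BSDE on the interval $[0,1]$. The proof uses no discounting, compactness, auxiliary Markov chain or coupling estimate. The same contraction gives the exponential convergence of the finite horizon solutions.

## 1. Introduction

This paper gives a short proof that *ergodic BSDE systems* are well posed. Hu, Liang and Tang [8] introduced these systems to construct forward performance processes in a regime switching market.

A scalar ergodic backward stochastic differential equation (BSDE) has the form
$$dY_t=-\big(f(V_t,Z_t)-\lambda\big)dt+Z_t\cdot dW_t,\qquad t\ge0,$$
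where $V$ is a diffusion and the constant $\lambda$ is one of the unknowns. It was solved in [6] and [4] by adding a discount term and letting the discount vanish, and it was applied to forward performance processes in [11]. With regimes $i\in I=\{1,\dots,m\}$, the equation becomes the system
$$dY^i_t=-\Big[f^i(V_t,Z^i_t)+\sum_{k\ne i}q^{ik}\big(e^{Y^k_t-Y^i_t}-1\big)-\lambda\Big]dt+Z^i_t\cdot dW_t. \tag{1.1}$$

The main theorem of [8] (Theorem 3.2 there) states that (1.1) has a unique Markovian solution obeying explicit bounds. Its existence proof first builds a discounted infinite horizon system as a limit of finite horizon ones, using the multidimensional comparison theorem of [10]. A second limit, along a subsequence, removes the discount. Its uniqueness proof rewrites (1.1) as a BSDE with jumps, driven by an additional Markov chain. It then invokes a coupling estimate for switching diffusions, which is stated there with references to analogous results. The recent extension in [2] relies on the same argument, and we know of no other proof.

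Our first contribution is to obtain existence and uniqueness together from Banach's fixed point theorem. We write the difference of two finite horizon solutions as an average against a nonnegative adjoint process. This one formula replaces both the comparison theorem and the Markov chain. It shows that the time-one solution map preserves a Lipschitz bound and is a contraction modulo constants.

Our second contribution is a by-product. Iterating the contraction gives the large time estimate of [8, Theorem 5.1], whose scalar version is due to [9], with a linear weight in place of a quadratic one.

The tools have known sources. The truncation and the constants come from [8] and [11]. Adjoint processes for linear BSDEs are classical [5]. Lemma 2.5 adapts the proof of Harris' theorem by Hairer and Mattingly [7]. Weighted span contractions of this kind were applied to discrete time Bellman equations in [13, 14]. For scalar Hamilton–Jacobi–Bellman equations, Conforti [3] finds the ergodic solution as a fixed point of the finite horizon flow, using Schauder's theorem and reflection coupling. Anugu and Pang [1] derive convergence rates from [7], taking the ergodic solution as known. We use no result of these papers or of [8], apart from the basic theory of Lipschitz BSDEs recalled in Section 2.1.

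Section 2 states and proves the theorem. Section 3 treats the large time behavior, and Section 4 concludes. The appendix proves the elementary facts about $V$ that we need.

## 2. System of ergodic quadratic BSDEs

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$.

**Assumption 1.** There are constants $C_v,C_z,K_f$ such that, for all $i\in I$ and $v,\bar v,z,\bar z\in\mathbb R^d$,

(i) $|f^i(v,z)-f^i(\bar v,z)|\le C_v(1+|z|)|v-\bar v|$;

(ii) $|f^i(v,z)-f^i(v,\bar z)|\le C_z(1+|z|+|\bar z|)|z-\bar z|$;

(iii) $|f^i(v,0)|\le K_f$.

**Assumption 2.** There is $q>0$ with $q^{ik}\ge q$ for all $i\ne k$.

**Assumption 3.** For each $v\in\mathbb R^d$, $V^v$ is the adapted solution of
$$dV_t=\eta(V_t)dt+\kappa\,dW_t,\qquad V_0=v.$$
The matrix $\kappa$ is invertible with operator norm at most $1$. The drift $\eta$ is Borel and, for some $C_\eta>C_v$,
$$(\eta(v)-\eta(\bar v))\cdot(v-\bar v)\le-C_\eta|v-\bar v|^2 .$$

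These conditions follow from Assumptions 1–4 of [8], with $q$ the smallest transition rate. We do not assume that $\eta$ is continuous.

A *Markovian solution* of (1.1) consists of Borel functions $(y^i,z^i)_{i\in I}$ and a constant $\lambda$ such that $Y^i_t=y^i(V^v_t)$ and $Z^i_t=z^i(V^v_t)$ solve (1.1) for every $v$.

**Theorem 2.1.** *Suppose that Assumptions 1–3 hold. Then (1.1) has a Markovian solution $(y,z,\lambda)$ such that, for some $C_y>0$ and all $i,j,v$,*
$$|y^i(v)|\le C_y(1+|v|),\qquad |z^i(v)|\le K_z:=\frac{C_v}{C_\eta-C_v},$$
$$|y^i(v)-y^j(v)|\le K_\Delta:=\frac1q\Big(K_f+\frac{C_vC_\eta C_z}{(C_\eta-C_v)^2}\Big).$$

*Let $(\bar y,\bar z,\bar\lambda)$ be any Markovian solution with $\bar y$ of linear growth, $\bar z$ bounded, and all differences $\bar y^i-\bar y^j$ bounded. Then $\bar\lambda=\lambda$, $\bar z=z$ Lebesgue-almost everywhere, and there is a constant $c$ with $\bar y^i=y^i+c$ for all $i$.*

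**Remark 1.** The constant $c$ is common to all regimes. As observed in [2], the normalization $y^i(0)=0$ of [8] should therefore be imposed for a single index $i$.

### 2.1. Sketch of the proof

Fix truncation levels $K\ge K_z$ and $M\ge0$. Let $\Pi$ be the projection onto the ball $\{|z|\le K\}$, and put
$$F^i(v,z)=f^i(v,\Pi z),\qquad G^i(y)=\sum_{k\ne i}q^{ik}\phi(y^k-y^i),\qquad \phi(x)=\int_0^xe^{\max\{-M,\min\{s,M\}\}}ds .$$
These are the terms appearing in (1.1) whenever $|z|\le K$ and all $|y^k-y^i|\le M$. Moreover:

- $|F^i|\le B:=K_f+C_z(K+K^2)$;
- $F^i$ is $L$-Lipschitz in $z$, where $L:=C_z(1+2K)$;
- $F^i$ is $C_\eta K$-Lipschitz in $v$, because $K\ge K_z$ means $C_v(1+K)\le C_\eta K$;
- $e^{-M}\le\phi'\le e^M$.

For a Borel function $h:\mathbb R^d\to\mathbb R^m$ of linear growth, consider
$$Y^i_t=h^i(V^v_T)+\int_t^T\big[F^i(V^v_s,Z^i_s)+G^i(Y_s)\big]ds-\int_t^TZ^i_s\cdot dW_s,\qquad i\in I. \tag{2.1}$$

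We use the following standard result [12], [5, Section 2]. A BSDE system with a Lipschitz driver and square integrable data has a unique solution with $\mathbb E[\sup_t|Y_t|^2+\int_0^T|Z_t|^2dt]<\infty$. In this norm, the distance between two solutions is bounded by a constant times the $L^2$ distance between their terminal values and between their drivers, the latter evaluated along one of the solutions.

By Lemma 2.2(ii) below, this result applies to (2.1). Define
$$S_Th(v):=Y_0\in\mathbb R^m .$$
Adding a real number to a vector will mean adding it to every component. Clearly $S_T(h+c)=S_Th+c$.

The plan is to find $y$ with $S_ty=y+\lambda t$ as the fixed point of $S_1$ modulo constants, and then to check that the truncations are inactive.

For a bounded progressive process $b$, let $\mathcal E(b)$ be the stochastic exponential of $\int b\cdot dW$. Let $\nu$ be the law of $\kappa W_1$. The next lemma is proved in Appendix A.

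**Lemma 2.2.** *The drift $\eta$ is locally bounded, and the following hold.*

*(i) $|V^v_t-V^{\bar v}_t|\le e^{-C_\eta t}|v-\bar v|$.*

*(ii) There is $A>0$ such that $\mathbb E[\mathcal E_t(b)|V^v_t|^2]\le e^{-C_\eta t}|v|^2+A^2$ for all $t,v$ and all $|b|\le L$.*

*(iii) For each $R>0$ there is $\alpha_0>0$ such that $\mathbb E[\mathcal E_1(b)\mathbf 1_H(V^v_1)]\ge\alpha_0$ whenever $|b|\le L$, $|v|\le R$ and $\nu(H)\ge\frac12$.*

*(iv) For $t>0$, the law of $V^v_t$ is equivalent to Lebesgue measure.*

### 2.2. Duality formula

**Lemma 2.3.** *Fix $i,T,h,\bar h,v,\bar v$. There are processes $p^k\ge0$ and $g^k$, $k\in I$, such that*
$$(S_Th)^i(v)-(S_T\bar h)^i(\bar v)=\mathbb E\sum_k\Big[p^k_T\big(h^k(V^v_T)-\bar h^k(V^{\bar v}_T)\big)+\int_0^Tp^k_sg^k_s\,ds\Big], \tag{2.2}$$
*with the following properties.*

*(a) $|g^k_s|\le C_\eta Ke^{-C_\eta s}|v-\bar v|$, and $\sum_kp^k=\mathcal E(b)$ for some $|b|\le L$.*

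*(b) If $T=1$, $|v|\le R$ and $\nu(H)\ge\frac12$, then $\mathbb E[p^1_1\mathbf 1_H(V^v_1)]\ge\alpha$. The constant $\alpha=\alpha(R)>0$ does not depend on $i,h,\bar h,v,\bar v$ or $H$.*

*Proof.* Let $(Y,Z)$ and $(\bar Y,\bar Z)$ be the two solutions of (2.1), and let $(\delta Y,\delta Z)$ be their difference. Put $g^k=F^k(V^v,\bar Z^k)-F^k(V^{\bar v},\bar Z^k)$, which obeys the bound in (a) by Lemma 2.2(i). Taking difference quotients of $F^k$ and $\phi$, we get
$$-d\,\delta Y^k=\Big[g^k+b^k\cdot\delta Z^k+\sum_lc^{kl}\delta Y^l\Big]dt-\delta Z^k\cdot dW .$$
Here $|b^k|\le L$, $qe^{-M}\le c^{kl}\le q^{kl}e^M$ for $l\ne k$, and $c^{kk}=-\sum_{l\ne k}c^{kl}$.

Let $\Gamma^k=\mathcal E(b^k)$ and $p^k=\Gamma^kr^k$, where $r$ solves, path by path, the linear ODE
$$\dot r^k=\sum_lc^{lk}\,\frac{\Gamma^l}{\Gamma^k}\,r^l,\qquad r^k_0=\mathbf 1_{\{k=i\}} .$$
Its off-diagonal coefficients are nonnegative, so $r\ge0$. Its diagonal coefficients are at least $-\Lambda$, where $\Lambda=e^M\max_k\sum_{l\ne k}q^{kl}$, so $r^i_t\ge e^{-\Lambda t}$. By construction,
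$$dp^k=\sum_lp^lc^{lk}\,dt+p^kb^k\cdot dW .$$
Summing over $k$ cancels the drift. Hence $\sum_kp^k=\mathcal E(b)$ with $b=\sum_kp^kb^k/\sum_kp^k$, which proves (a).

By Itô's formula, $\sum_kp^k\delta Y^k+\int\sum_kp^kg^k\,ds$ is a local martingale. Its supremum is integrable, since $\sup_tp^k_t$ and $\sup_t|\delta Y^k_t|$ are square integrable. Taking expectations gives (2.2).

For (b), suppose first that $i\ne1$. Keeping only the terms $l=1$ and $l=i$ in the equation for $r^1$ gives $r^1_1\ge qe^{-M-\Lambda}\int_0^1\Gamma^i_s/\Gamma^1_s\,ds$. If $i=1$, then $r^1_1\ge e^{-\Lambda}$. In both cases,
$$p^1_1\ge e^{-\Lambda}\min\{1,qe^{-M}\}\int_0^1\frac{\Gamma^i_s\,\Gamma^1_1}{\Gamma^1_s}\,ds .$$
The integrand equals $\mathcal E_1\big(b^i\mathbf 1_{[0,s]}+b^1\mathbf 1_{(s,1]}\big)$, so (b) follows from Lemma 2.2(iii). ∎

### 2.3. A priori estimates

Let $\mathcal K$ be the set of functions $h$ whose components are $K$-Lipschitz.

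**Lemma 2.4.** *If $h\in\mathcal K$, then $S_Th\in\mathcal K$, and the solution of (2.1) satisfies $Y_t=S_{T-t}h(V^v_t)$. Consequently $S_tS_s=S_{t+s}$ on $\mathcal K$.*

*Proof.* Since $\mathbb E\sum_kp^k_s=1$, the absolute value of (2.2) with $\bar h=h$ is at most
$$\Big(Ke^{-C_\eta T}+\int_0^TC_\eta Ke^{-C_\eta s}ds\Big)|v-\bar v|=K|v-\bar v| .$$

The rest is the usual Markov argument. Take finitely valued $\mathcal F_t$-measurable variables $\zeta_n\to V^v_t$ in $L^2$. For each value of $\zeta_n$, solve the forward equation and (2.1) on $[t,T]$ with the Brownian motion $W_{t+\cdot}-W_t$, and paste these solutions together. The resulting backward component equals $S_{T-t}h(\zeta_n)$ at time $t$. By dissipativity, the forward component stays within $|\zeta_n-V^v_t|$ of $V^v$. Stability gives $S_{T-t}h(\zeta_n)\to Y_t$, and hence $Y_t=S_{T-t}h(V^v_t)$. Restricting (2.1) to $[0,t]$ now yields $S_T=S_tS_{T-t}$. ∎

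For $N>0$ and $\psi:\mathbb R^d\to\mathbb R^m$ of linear growth, set
$$\|\psi\|_N=\inf_{c\in\mathbb R}\ \sup_{k,v}\frac{|\psi^k(v)-c|}{N+|v|}.$$
This is the quotient of a weighted supremum norm by the constants. The next lemma is the key step.

**Lemma 2.5.** *There are $N>0$ and $\theta\in(0,1)$ such that, for all Borel $h,\bar h$ of linear growth,*
$$\|S_1h-S_1\bar h\|_N\le\theta\|h-\bar h\|_N .$$

*Proof.* Choose, in this order,
$$\gamma=e^{-C_\eta/2},\qquad R=\frac{8A}{1-\gamma},\qquad\alpha=\alpha(R),\qquad N=\frac{4A}{\alpha}.$$
Let $a>\|h-\bar h\|_N$. After adding a constant to $h$, the function $\psi=(h-\bar h)/a$ satisfies $|\psi^k(u)|\le N+|u|$. After exchanging $h$ and $\bar h$ if necessary, the set $H=\{\psi^1\le0\}$ has $\nu(H)\ge\frac12$. Thus
$$-(N+|u|)\le\psi^k(u)\le N+|u|-N\mathbf 1_{\{k=1\}}\mathbf 1_H(u).$$

Put $w=(S_1h-S_1\bar h)/a$. Formula (2.2) with $\bar v=v$ reads $w^i(v)=\mathbb E\sum_kp^k_1\psi^k(V^v_1)$. By Lemmas 2.2(ii) and 2.3,
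$$\mathbb E\sum_kp^k_1\big(N+|V^v_1|\big)\le N+\gamma|v|+A,\qquad \mathbb E\big[p^1_1\mathbf 1_H(V^v_1)\big]\ge\alpha\Big(1-\frac{|v|}R\Big).$$
The second inequality holds for every $v$, since its right side is negative when $|v|>R$. Using $N\alpha=4A$, we obtain
$$-N-\gamma|v|-A\le w^i(v)\le N+\gamma|v|-3A+\frac{4A}{R}|v| .$$
Therefore $|w^i(v)+2A|\le N-A+\frac{1+\gamma}2|v|$. The lemma follows with $\theta=\max\{1-\frac AN,\frac{1+\gamma}2\}$. ∎

**Lemma 2.6.** *Suppose that $M\ge B/q$. Let $Y$ solve (2.1), and put $D_t=\max_{i,j}(Y^i_t-Y^j_t)$. Then $e^{-2qt}(D_t-M)$ is a submartingale.*

*Proof.* Apply Tanaka's formula repeatedly to $x\vee x'=x+(x'-x)^+$. It shows that $dD_t$ is the differential of $Y^i_t-Y^j_t$ at a maximizing pair $(i,j)$, plus the differential of a nondecreasing process.

At such a pair, $Y^i_t$ is the largest component and $Y^j_t$ is the smallest. Hence $G^i(Y_t)\le q\phi(-D_t)$ and $G^j(Y_t)\ge q\phi(D_t)$. Also $\phi(x)-\phi(-x)\ge2x$ for $x\ge0$, because $\phi'(s)\phi'(-s)=1$. The drift of $Y^i-Y^j$ is therefore at least
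$$-2B+2qD_t\ge2q(D_t-M),$$
and its martingale part is square integrable. The claim follows. ∎

### 2.4. Proof of Theorem 2.1

*Existence.* Take $K=K_z$ and $M=B/q$. Since $K_z+K_z^2=C_vC_\eta/(C_\eta-C_v)^2$, we have $M=K_\Delta$.

*Step 1: the fixed point.* The set $\mathcal K$ is closed in the weighted supremum norm and is invariant under adding constants. So $\mathcal K/\mathbb R$ is complete for $\|\cdot\|_N$. By Lemmas 2.4 and 2.5, $S_1$ has a unique fixed point in $\mathcal K/\mathbb R$. Let $y\in\mathcal K$ represent it. In particular, $y$ has linear growth.

Since $S_t$ commutes with $S_1$, the function $S_ty$ represents the same fixed point. Thus $S_ty=y+c(t)$, and $c$ is additive. Let $(Y,Z)$ solve (2.1) with $h=y$, and write $V=V^v$. Lemma 2.4 gives $c(T-t)=Y^1_t-y^1(V_t)$, so $c$ is continuous. Hence $c(t)=\lambda t$ for some $\lambda\in\mathbb R$, and $Y_t=y(V_t)+\lambda(T-t)$. This gives
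$$dy^i(V_t)=-\big[F^i(V_t,Z^i_t)+G^i(y(V_t))-\lambda\big]dt+Z^i_t\cdot dW_t,\qquad t\le T. \tag{2.3}$$

*Step 2: identification of $Z$.* Put $z^i=\kappa^{tr}\nabla y^i$ where $y^i$ is differentiable, and $z^i=0$ elsewhere. Then $|z^i|\le K_z$.

Fix $t\in(0,T)$ such that $\varepsilon^{-1}\int_t^{t+\varepsilon}\mathbb E|Z_s-Z_t|^2ds\to0$ as $\varepsilon\downarrow0$. Almost every $t$ has this property, by Lebesgue's differentiation theorem. Put
$$\xi_\varepsilon=\frac{W_{t+\varepsilon}-W_t}{\sqrt\varepsilon},\qquad Q_\varepsilon=\frac{y^i(V_{t+\varepsilon})-y^i(V_t)}{\sqrt\varepsilon}.$$
By (2.3), $Q_\varepsilon-Z^i_t\cdot\xi_\varepsilon\to0$ in probability.

By Rademacher's theorem and Lemma 2.2(iv), $y^i$ is almost surely differentiable at $V_t$. Since $V_{t+\varepsilon}-V_t=\sqrt\varepsilon\,\kappa\xi_\varepsilon+O(\varepsilon)$, we also have $Q_\varepsilon-z^i(V_t)\cdot\xi_\varepsilon\to0$ in probability.

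Thus $(Z^i_t-z^i(V_t))\cdot\xi_\varepsilon\to0$. But $\xi_\varepsilon$ is standard Gaussian and independent of $\mathcal F_t$, so the law of this variable does not depend on $\varepsilon$. It follows that $Z^i_t=z^i(V_t)$ almost surely.

*Step 3: the differences.* By Lemmas 2.6 and 2.2(ii),
$$\max_{i,j}\big(y^i(v)-y^j(v)\big)-M\le e^{-2qT}\,\mathbb E\max_{i,j}\big(y^i(V_T)-y^j(V_T)\big)\longrightarrow0\qquad(T\to\infty).$$
So $|y^i-y^j|\le K_\Delta$. Both truncations are inactive in (2.3), and $T$ and $v$ are arbitrary. Hence $(y,z,\lambda)$ solves (1.1).

*Uniqueness.* Enlarge $K$ and $M$ so that they also bound $\bar z$ and the differences $\bar y^i-\bar y^j$. Then $(\bar y(V_t)+\bar\lambda(1-t),\bar z(V_t))$ solves (2.1) with $T=1$ and $h=\bar y$. Thus $S_1\bar y=\bar y+\bar\lambda$, and likewise $S_1y=y+\lambda$.

Lemma 2.5 gives $\|y-\bar y\|_N\le\theta\|y-\bar y\|_N$. Hence $\bar y=y+c$ for a constant $c$, and then $\bar\lambda=\lambda$. The martingale parts of $y(V)$ and $\bar y(V)$ coincide, so $z(V_t)=\bar z(V_t)$ almost surely for almost every $t$. By Lemma 2.2(iv), $z=\bar z$ almost everywhere. ∎

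## 3. Application to the large time behavior

Let $h$ have Lipschitz components and bounded differences $h^i-h^j$. Consider the untruncated system
$$Y^i_t=h^i(V^v_T)+\int_t^T\Big[f^i(V^v_s,Z^i_s)+\sum_{k\ne i}q^{ik}\big(e^{Y^k_s-Y^i_s}-1\big)\Big]ds-\int_t^TZ^i_s\cdot dW_s, \tag{3.1}$$
and put $u^i(T,v)=Y^i_0$. For bounded $h$, this is the function that represents the solution of the parabolic system in [8, Section 5].

**Theorem 3.1.** *Under Assumptions 1–3, (3.1) has a unique solution for which $Z$ and the differences $Y^i-Y^j$ are bounded. There are constants $\ell\in\mathbb R$ and $C,\beta>0$ such that, for all $i,T,v$,*
$$|u^i(T,v)-\lambda T-y^i(v)-\ell|\le C(1+|v|)e^{-\beta T}.$$

*Proof.* Choose $K\ge K_z$ with $h\in\mathcal K$. Then choose $M\ge B/q$ bounding the differences of $h$. Let $(Y,Z)$ solve (2.1). Lemma 2.6 gives $|Y^i-Y^j|\le M$.

To bound $Z$, fix $t$ and $\xi_\varepsilon$ as in Step 2. By Lemma 2.4, $Z^i_t\cdot\xi_\varepsilon-\Phi_\varepsilon(\xi_\varepsilon)\to0$ in probability, where
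$$\Phi_\varepsilon(x)=\varepsilon^{-1/2}\big[(S_{T-t-\varepsilon}h)^i(V_t+\sqrt\varepsilon\,\kappa x)-Y^i_t\big]$$
is $\mathcal F_t$-measurable and $K$-Lipschitz in $x$. By symmetry and independence, the same limit holds with $-\xi_\varepsilon$ in place of $\xi_\varepsilon$. Subtracting the two shows that $(|Z^i_t\cdot\xi_\varepsilon|-K|\xi_\varepsilon|)^+\to0$ in probability. The law of this variable does not depend on $\varepsilon$, so it vanishes almost surely. Since $\xi_\varepsilon$ has full support, $|Z^i_t|\le K$.

Thus $(Y,Z)$ solves (3.1), and $u(T,\cdot)=S_Th$. Uniqueness follows by enlarging $K$ and $M$.

Put $w_T=S_Th-S_Ty=S_Th-y-\lambda T$. By Lemma 2.5, there are constants $C_0$ and $c_n$ with
$$|w^k_n(v)-c_n|\le C_0\theta^n(N+|v|),\qquad n=0,1,2,\dots$$
For $T\ge n$, apply (2.2) to $S_nh$ and $S_ny$ with horizon $T-n$. With Lemma 2.2(ii), this gives
$$|w^i_T(v)-c_n|\le C_0\theta^n(N+|v|+A).$$
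Taking $v=0$ and $T=n'$, we get $|c_{n'}-c_n|\le C_0\theta^n(2N+A)$ for all integers $n'\ge n$. So $c_n$ converges to a limit $\ell$ at rate $\theta^n$. Taking $n=\lfloor T\rfloor$ completes the proof, with $\beta=-\ln\theta$. ∎

## 4. Conclusions

Existence, uniqueness and exponential stability for (1.1) all come from the contraction property of one finite horizon map. The discounted system of [8] is not needed. Theorem 2.1 provides the solution and the bounds that [8, Section 4] takes as input, so the construction of regime switching forward performance processes given there applies unchanged.

## Appendix A. Proof of Lemma 2.2

For $|v|\le r$, one of the $2d$ points $u=\pm2r\sqrt d\,e_j$ satisfies $-u\cdot\eta(v)\ge2r|\eta(v)|$. For this $u$, dissipativity gives
$$r|\eta(v)|\le\eta(v)\cdot(v-u)\le\eta(u)\cdot(v-u).$$
So $\eta$ is locally bounded.

(i) The difference $V^v-V^{\bar v}$ is absolutely continuous, and $\frac d{dt}|V^v-V^{\bar v}|^2\le-2C_\eta|V^v-V^{\bar v}|^2$.

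(ii) Write $V=V^v$, and let $\mathbb P^b$ have density $\mathcal E_t(b)$ on $\mathcal F_t$. By Girsanov's theorem, the drift of $|V|^2$ under $\mathbb P^b$ is at most
$$-2C_\eta|V|^2+2(|\eta(0)|+L)|V|+d\le C_\eta(A^2-|V|^2),\qquad A^2:=\frac{(|\eta(0)|+L)^2}{C_\eta^2}+\frac d{C_\eta}.$$
Hence $e^{C_\eta s}(|V_s|^2-A^2)$ is a local supermartingale on $[0,t]$. It is bounded below, so it is a supermartingale, and (ii) follows.

(iv) For $r>|v|$, put $\hat b_s=-\kappa^{-1}\big(v+\eta(V_s)\mathbf 1_{\{|V_s|<r\}}\big)$, which is bounded. Under $\mathbb P^{\hat b}$, the process $\hat W=W-\int\hat b\,ds$ is a Brownian motion, and $V_s=(1-s)v+\kappa\hat W_s$ until $|V|$ reaches $r$. Therefore
$$\mathbb P^{\hat b}\Big(V_t\in H,\ \sup_{s\le t}|V_s|<r\Big)=\mathbb P\Big((1-t)v+\kappa W_t\in H,\ \sup_{s\le t}|(1-s)v+\kappa W_s|<r\Big). \tag{A.1}$$
Each $\mathbb P^{\hat b}$ is equivalent to $\mathbb P$ on $\mathcal F_t$. Letting $r\to\infty$ shows that $V_t$ and the nondegenerate Gaussian vector $(1-t)v+\kappa W_t$ have the same null sets.

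(iii) Take $t=1$ and $r=R+2\sqrt d$ in (A.1). Doob's inequality gives $\mathbb P(\sup_{s\le1}|\kappa W_s|\ge2\sqrt d)\le\frac14$, so the right side of (A.1) is at least $\nu(H)-\frac14\ge\frac14$. By the Cauchy–Schwarz inequality,
$$\frac1{16}\le\mathbb P^b(V_1\in H)\;\mathbb E^{\mathbb P^b}\Big[\Big(\frac{d\mathbb P^{\hat b}}{d\mathbb P^b}\Big)^2\Big]\le\mathbb P^b(V_1\in H)\,e^{\|\hat b-b\|_\infty^2}.$$
Finally, $\|\hat b-b\|_\infty\le L+\|\kappa^{-1}\|\big(R+\sup_{|u|<r}|\eta(u)|\big)$, and this bound does not depend on $b$, $v$ or $H$. ∎

## References

[1] S. R. Anugu and G. Pang, *Exponential rate of convergence of relative value iteration algorithms for ergodic controls of diffusions*, arXiv:2606.31431, 2026.

[2] G. Broux-Quemerais, S. Kaakai, A. Matoussi and W. Sabbagh, *Deep numerical schemes for systems of ergodic BSDEs with applications to regime-switching forward utilities*, arXiv:2606.24271, 2026.

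[3] G. Conforti, *Coupling by reflection for controlled diffusion processes: turnpike property and large time behavior of Hamilton–Jacobi–Bellman equations*, Ann. Appl. Probab., 33 (2023); arXiv:2206.04009.

[4] A. Debussche, Y. Hu and G. Tessitore, *Ergodic BSDEs under weak dissipative assumptions*, Stochastic Process. Appl., 121 (2011).

[5] N. El Karoui, S. Peng and M. C. Quenez, *Backward stochastic differential equations in finance*, Math. Finance, 7 (1997).

[6] M. Fuhrman, Y. Hu and G. Tessitore, *Ergodic BSDEs and optimal ergodic control in Banach spaces*, SIAM J. Control Optim., 48 (2009).

[7] M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, in Seminar on Stochastic Analysis, Random Fields and Applications VI, Progr. Probab. 63, Birkhäuser, 2011.

[8] Y. Hu, G. Liang and S. Tang, *Systems of ergodic BSDEs arising in regime switching forward performance processes*, SIAM J. Control Optim., 58 (2020); arXiv:1807.01816.

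[9] Y. Hu, P.-Y. Madec and A. Richou, *A probabilistic approach to large time behavior of mild solutions of HJB equations in infinite dimension*, SIAM J. Control Optim., 53 (2015).

[10] Y. Hu and S. Peng, *On the comparison theorem for multidimensional BSDEs*, C. R. Math. Acad. Sci. Paris, 343 (2006).

[11] G. Liang and T. Zariphopoulou, *Representation of homothetic forward performance processes in stochastic factor models via ergodic and infinite horizon BSDE*, SIAM J. Financial Math., 8 (2017).

[12] E. Pardoux and S. Peng, *Adapted solution of a backward stochastic differential equation*, Systems Control Lett., 14 (1990).

[13] M. Pitera and Ł. Stettner, *Long run risk sensitive portfolio with general factors*, Math. Methods Oper. Res., 83 (2016); arXiv:1508.05460.

[14] Y. Shen, K. Obermayer and W. Stannat, *On average risk-sensitive Markov control processes*, arXiv:1403.3321, 2014.
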